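\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mb}{\mathbb{M}_{b,1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\mub}{\bar{\mu}}
\newcommand{\nub}{\bar{\nu}}
\newcommand{\mm}{m_{\bmu}}
\newcommand{\nn}{m_{\bnu}}
\newcommand{\bz}{{\mathbf{z}}}
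\newcommand{\one}{\mathbf{1}}
\newcommand{\hk}{\hat{\kappa}}
\newcommand{\tk}{\widetilde{\kappa}}

\begin{document}
\title{A short proof of the MOT-SOT parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MOT-SOT parity of Wang and Zhang represents all balanced simultaneous transports between two vector-valued measures by backward martingale transports. We give a short probabilistic proof. Once the two transports are realized on one probability space, their constraints say that one and the same random vector has conditional mean zero, given one or the other of two nested $\sigma$-fields. Each half of the theorem then takes one line of computation. The proof works on all Polish spaces. It also yields an explicit cost for the martingale problem, the decomposition of two-way transports, and a submartingale version for unbalanced measures.
\end{abstract}

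\tableofcontents

\section{Introduction}

The Monge--Kantorovich problem asks for the cheapest way to move one measure onto another; \citet{V09} is a standard reference. Many applications put further constraints on the move. In \emph{martingale optimal transport} (MOT), which goes back to \citet{BHP13} and \citet{GHT14}, the coupling must be a martingale. In \emph{simultaneous optimal transport} (SOT), a single kernel must carry $d$ given measures to $d$ given targets.

\citet{WZ22} showed that the second constraint is a form of the first. This is their Theorem 3, the \emph{MOT-SOT parity}, which they single out as their most important contribution. Their proof, the only one we know, calculates with iterated integrals over the level sets of the Radon--Nikodym derivatives. One calculation shows that martingale transports produce simultaneous ones. For the other inclusion, a candidate kernel is written down, and three more calculations check its marginal, its martingale property, and that it gives back the original transport.

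In this paper, we prove the same theorem (Theorem \ref{thm:parity} below) without these calculations. We describe the simplification in three points.

First, we work with random variables. The Monge assumptions of the theorem make the origin $\xi$ and the destination $\zeta$ functions of the two ends $W$ and $W'$ of the martingale transport (Lemma \ref{lem:maps}). The representation formula is then just the conditional law of $\zeta$ given $\xi$.

Second, we lift a given simultaneous transport by sampling $W'$ from its conditional law given $\zeta$. The marginal of $W'$ and the recovery of the original transport hold by construction, and the martingale property takes one line.

Third, the argument needs only regular conditional distributions and textbook measure theory. No result on optimal transport, convex order or measurable selection enters the proof of the parity. In particular, the spaces need not be Euclidean, as they are in the original statement.

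Section \ref{sec:setting} fixes the setting, Section \ref{sec:parity} states the parity and its consequences, and Section \ref{sec:conclusion} concludes. The complete proof of the parity is in Appendix \ref{app:main}. The martingale property of likelihood ratios and the use of a reversed kernel are classical ideas from the comparison of experiments (\citealp{B51,B53}). Appendix \ref{app:review} records what we borrow from that theory and from Wang and Zhang.

\section{Simultaneous and martingale transport}\label{sec:setting}

We follow the notation of \citet{WZ22}. The spaces $X$ and $Y$ are Polish, all sets are Borel, and all kernels are stochastic. A kernel $\kappa$ assigns the measure $\kappa^x$ to the point $x$. We write $\mu\otimes\kappa$ for the plan $\mu(\d x)\kappa^x(\d y)$ and $\kappa_\#\mu$ for its second marginal. A plan, or its kernel, is \emph{Monge} if the second coordinate is almost surely a Borel function of the first, and \emph{backward Monge} if the first is almost surely a Borel function of the second.

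\subsection{The two sets of transports}

Let $\bmu=(\mu_1,\dots,\mu_d)$ and $\bnu=(\nu_1,\dots,\nu_d)$ be tuples of finite non-zero measures on $X$ and $Y$. Except in Corollary \ref{cor:unbalanced}, they are \emph{balanced}, that is, $\bmu(X)=\bnu(Y)$. The set of simultaneous transports is
$$\K(\bmu,\bnu)=\{\kappa\mid \kappa_\#\bmu=\bnu\},$$
and we use the same notation for single measures. Let $\mub$ and $\nub$ be the probability measures proportional to $\sum_j\mu_j$ and $\sum_j\nu_j$. Adding up components shows that $\kappa_\#\mub=\nub$ for each $\kappa\in\K(\bmu,\bnu)$. Fix bounded $\R^d_+$-valued versions of
$$\bmu'=\frac{\d\bmu}{\d\mub}\qquad\text{and}\qquad\bnu'=\frac{\d\bnu}{\d\nub},$$
and let $\mm$ and $\nn$ be their laws under $\mub$ and $\nub$. If $(\xi,\zeta)\sim\mub\otimes\kappa$ for some kernel $\kappa$, then by definition
\begin{equation}\label{eq:push}
\int_Y g\,\d(\kappa_\#\bmu)=\E[\bmu'(\xi)g(\zeta)]\qquad\text{for bounded Borel }g:Y\to\R.
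\end{equation}

Next, let $\tau$ be the Lebesgue measure on $[0,1]$, and put
$$\cR=\R^d_+\times[0,1],\qquad P=\mm\times\tau,\qquad Q=\nn\times\tau.$$
Random elements with laws $P$ and $Q$ are always written $W=(Z,U)$ and $W'=(Z',U')$. The set of martingale transports in the parity is
$$\Mb=\big\{\hk\in\K(P,Q)\ \big|\ \E[Z\mid W']=Z'\text{ for }(W,W')\sim P\otimes\hk\big\}.$$
Testing the conditional expectation on rectangles gives the integral form of this definition used by Wang and Zhang.

\subsection{Parameterizations}

Let $\mu_\bz$ and $\nu_{\bz'}$ be the conditional laws of $\mub$ given $\bmu'=\bz$ and of $\nub$ given $\bnu'=\bz'$. That is,
\begin{equation}\label{eq:slices}
\mm(\d\bz)\mu_\bz(\d x)=\mub(\d x)\delta_{\bmu'(x)}(\d\bz),\qquad
\nn(\d\bz')\nu_{\bz'}(\d y)=\nub(\d y)\delta_{\bnu'(y)}(\d\bz').
\end{equation}

\begin{definition}\label{def:param}
A \emph{parameterization} consists of two measurable families of kernels, $(\kappa_\bz)$ from $X$ to $[0,1]$ and $(\tk_{\bz'})$ from $[0,1]$ to $Y$, such that
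\begin{enumerate}[(i)]
\item for $\mm$-a.e.~$\bz$, the kernel $\kappa_\bz$ is in $\K(\mu_\bz,\tau)$ and is backward Monge;
\item for $\nn$-a.e.~$\bz'$, the kernel $\tk_{\bz'}$ is in $\K(\tau,\nu_{\bz'})$ and is Monge.
\end{enumerate}
\end{definition}

These are the hypotheses of Wang and Zhang, with the constant first coordinate of $\delta_\bz\times\tau$ suppressed. Measurability means that $(\bz,x)\mapsto\kappa_\bz^x$ and $(\bz',u')\mapsto\tk_{\bz'}^{u'}$ are Borel.\footnote{It is no more general to ask only that the plans depend measurably on the index. In that case, disintegrate $\mm(\d\bz)(\mu_\bz\otimes\kappa_\bz)(\d x,\d u)$ over $(\bz,x)$. The resulting kernel is jointly Borel and, by uniqueness of disintegration over $\bz$, it induces the plan $\mu_\bz\otimes\kappa_\bz$ for $\mm$-a.e.~$\bz$. The same applies to $\tk_{\bz'}$. Wang and Zhang also pass to such a version to give their formula a meaning.}

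Every Polish space is Borel isomorphic to a Borel subset of $[0,1]$. We call the resulting identification of $X$ and $Y$ with subsets of $[0,1]$ a \emph{real coding}. It shows that parameterizations always exist.

\begin{example}[Quantile parameterization]\label{ex:quantile}
Fix a real coding. Let $\kappa_\bz^x$ be uniform on the possibly degenerate interval from $\mu_\bz([0,x))$ to $\mu_\bz([0,x])$. Let $\tk_{\bz'}^{u'}$ be the point mass at the left $u'$-quantile of $\nu_{\bz'}$, or at a fixed point of $Y$ if that quantile is outside $Y$. Both families are measurable, and (ii) is clear. Condition (i) is the distributional transform (\citealp{R09}): if $\xi$ has distribution function $F$ and $V$ is uniform and independent of $\xi$, then $U=F(\xi-)+V(F(\xi)-F(\xi-))$ is uniform and $\xi=F^{-1}(U)$ almost surely.
\end{example}

\section{The parity and its consequences}\label{sec:parity}

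\subsection{Representing simultaneous transports}

Fix an arbitrary parameterization. Each kernel $\hk$ from $\cR$ to $\cR$ defines a kernel $\Gamma\hk$ from $X$ to $Y$ by
\begin{equation}\label{eq:rep}
(\Gamma\hk)^x(B)=\int_{[0,1]}\kappa_{\bmu'(x)}^x(\d u)\int_\cR\hk^{(\bmu'(x),u)}(\d\bz',\d u')\,\tk_{\bz'}^{u'}(B).
\end{equation}

\begin{theorem}[MOT-SOT parity; {\citealp[Theorem 3]{WZ22}}]\label{thm:parity}
Let $\bmu(X)=\bnu(Y)$.
\begin{enumerate}[(i)]
\item If $\hk\in\Mb$, then $\Gamma\hk\in\K(\bmu,\bnu)$.
\item If $\kappa\in\K(\bmu,\bnu)$, then there is $\hk\in\Mb$ such that $\kappa^x=(\Gamma\hk)^x$ for $\mub$-a.e.~$x$.
\end{enumerate}
\end{theorem}

\begin{remark}
The original statement leaves the null set in (ii) implicit, but it cannot be avoided. Take $d=1$, $X=Y=\R$, $\mu_1=\nu_1=\delta_0$, $\kappa_\bz^x=\tau$ and $\tk_{\bz'}^{u'}=\delta_0$. Then \eqref{eq:rep} is always the constant kernel $\delta_0$, whereas $x\mapsto\delta_x$ is also a transport. Kernels that agree $\mub$-a.e.\ have the same plan and the same cost.
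\end{remark}

The only preparation for the proof is to restate Definition \ref{def:param} in terms of two maps.

\begin{lemma}\label{lem:maps}
There are Borel maps $T:\cR\to X$ and $S:\cR\to Y$ with the following properties.
\begin{enumerate}[(a)]
\item If $W\sim P$ and $\xi=T(W)$, then $\xi\sim\mub$, $Z=\bmu'(\xi)$ a.s., and the conditional law of $U$ given $\xi$ is $\kappa^{\xi}_{\bmu'(\xi)}$.
\item If $W'\sim Q$ and $\zeta=S(W')$, then $\zeta\sim\nub$, $Z'=\bnu'(\zeta)$ a.s., and $\tk_{Z'}^{U'}=\delta_\zeta$ a.s.
\end{enumerate}
\end{lemma}

The reason for the parity can now be seen. A coupling $(W,W')$ of $P$ and $Q$ induces a coupling $(\xi,\zeta)$ of $\mub$ and $\nub$. By \eqref{eq:push} and Lemma \ref{lem:maps}, the two constraints read
$$\text{MOT:}\quad\E[Z-Z'\mid W']=0,\qquad\qquad\text{SOT:}\quad\E[Z-Z'\mid\zeta]=0.$$
The first implies the second because $\zeta$ is a function of $W'$. The second implies the first when $W'$ is generated from $\zeta$ with fresh randomness, and this can be arranged without changing $(\xi,\zeta)$.

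\subsection{Costs, two-way transport and unbalanced measures}

For a Borel function $c:X\times Y\to[0,\infty]$, put $\C(\kappa)=\int c\,\d(\mub\otimes\kappa)$, and let $\I_c(\bmu,\bnu)$ be the infimum of $\C$ over $\K(\bmu,\bnu)$. Wang and Zhang obtain the cost of the corresponding martingale problem as a jointly measurable Radon--Nikodym derivative. Here it is a composition.

\begin{corollary}[Equality of costs]\label{cor:cost}
Let $\hat c(w,w')=c(T(w),S(w'))$. Then $\C(\Gamma\hk)=\int\hat c\,\d(P\otimes\hk)$ for all $\hk\in\Mb$, and
$$\I_c(\bmu,\bnu)=\inf_{\hk\in\Mb}\int\hat c\,\d(P\otimes\hk).$$
\end{corollary}

The transport problem is called \emph{two-way} when $\mm=\nn$. We recover the decomposition in \citet[Theorem 4]{WZ22} in the following form.

\begin{corollary}[Two-way transport]\label{cor:twoway}
Let $\mm=\nn=m$, and let $c:X\times Y\to[0,\infty)$ be continuous. Each $\kappa\in\K(\bmu,\bnu)$ lies in $\K(\mu_\bz,\nu_\bz)$ for $m$-a.e.~$\bz$, and
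$$\I_c(\bmu,\bnu)=\int\I_c(\mu_\bz,\nu_\bz)\,m(\d\bz).$$
If this value is finite, then $\kappa$ is optimal if and only if it is optimal from $\mu_\bz$ to $\nu_\bz$ for $m$-a.e.~$\bz$.
\end{corollary}

The last consequence is announced without proof by Wang and Zhang. Inequalities are componentwise.

\begin{corollary}[Submartingale parity]\label{cor:unbalanced}
Let $\bmu(X)\ge\bnu(Y)$. Theorem \ref{thm:parity} remains true if $\K(\bmu,\bnu)$ is replaced by $\{\kappa\mid\kappa_\#\bmu\ge\bnu,\ \kappa_\#\mub=\nub\}$ and the condition defining $\Mb$ is replaced by $\E[Z\mid W']\ge Z'$.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

The parity amounts to a change of the conditioning variable. We close with two comments on its scope.
\begin{enumerate}[(i)]
\item The maps $T$ and $S$ are merely Borel, so $\hat c$ need not inherit continuity from $c$. Results on MOT that require a regular cost will need a more careful choice of parameterization.
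\item The duality theorem and the equality of the Monge and Kantorovich values in \citet{WZ22} are logically separate from the parity. They are neither used nor reproved here.
\end{enumerate}

\appendix

\section{Proofs}

\subsection{Proof of the parity}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:maps}]
Fix a real coding. Values of $T$ outside $X$, and of $S$ outside $Y$, are tacitly replaced by fixed points of these spaces.

(a) For $\mm$-a.e.~$\bz$, the plan $\mu_\bz\otimes\kappa_\bz$ is the law of $(T_\bz(U),U)$ for some Borel map $T_\bz$. To choose these maps jointly measurably, consider the Borel function
$$G(\bz,t)=\int_X x\,\kappa_\bz^x([0,t])\,\mu_\bz(\d x),$$
which equals $\int_0^tT_\bz(u)\,\d u$ for such $\bz$ and $t\le1$. Set $T(\bz,u)=\limsup_n n\,(G(\bz,u+1/n)-G(\bz,u))$. By Lebesgue's differentiation theorem, $T(\bz,\cdot)=T_\bz$ $\tau$-a.e. Hence $(Z,\xi,U)$ has law $\mm(\d\bz)\mu_\bz(\d x)\kappa_\bz^x(\d u)$, and \eqref{eq:slices} gives (a).

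(b) Let $S(\bz',u')$ be the mean of $\tk_{\bz'}^{u'}$. By the Monge assumption and Fubini's theorem, $\tk_{\bz'}^{u'}$ has variance zero for $Q$-a.e.~$(\bz',u')$, so it equals $\delta_{S(\bz',u')}$. Hence $(Z',\zeta)$ has law $\nn(\d\bz')\nu_{\bz'}(\d y)$, and \eqref{eq:slices} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
Let $\hk\in\K(P,Q)$ and $(W,W')\sim P\otimes\hk$. Use Lemma \ref{lem:maps}(b), condition on $W$, and then use Lemma \ref{lem:maps}(a) to condition on $T(W)$. This gives
$$\E\big[\one_B(S(W'))\mid T(W)\big]=\E\Big[\int_\cR\hk^W(\d\bz',\d u')\,\tk_{\bz'}^{u'}(B)\ \Big|\ T(W)\Big]=(\Gamma\hk)^{T(W)}(B).$$
In other words,
\begin{equation}\label{eq:law}
(W,W')\sim P\otimes\hk\quad\Longrightarrow\quad(T(W),S(W'))\sim\mub\otimes\Gamma\hk.
\end{equation}

(i) Let $\hk\in\Mb$, $(W,W')\sim P\otimes\hk$ and $\zeta=S(W')$. By \eqref{eq:push}, \eqref{eq:law} and Lemma \ref{lem:maps},
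\begin{equation}\label{eq:down}
(\Gamma\hk)_\#\bmu(B)=\E[Z\one_B(\zeta)]\overset{*}{=}\E[Z'\one_B(\zeta)]=\E[\bnu'(\zeta)\one_B(\zeta)]=\bnu(B).
\end{equation}
The starred equality is the martingale property, since $\zeta$ is a function of $W'$.

(ii) Let $\kappa\in\K(\bmu,\bnu)$, and let $\beta^y$ be the conditional law of $V$ given $S(V)=y$, where $V\sim Q$. Draw $W\sim P$ and set $\xi=T(W)$. Then draw $\zeta$ from $\kappa^\xi$, and finally draw $W'$ from $\beta^\zeta$. Thus $(\xi,\zeta)\sim\mub\otimes\kappa$ and $(W,W')\sim P\otimes\hk$, where
$$\hk^w=\int_Y\beta^y\,\kappa^{T(w)}(\d y).$$
Since $\zeta\sim\kappa_\#\mub=\nub$, the pair $(\zeta,W')$ has the law of $(S(V),V)$. So $W'\sim Q$ and $\zeta=S(W')$ a.s. Now \eqref{eq:law} yields $\mub\otimes\kappa=\mub\otimes\Gamma\hk$, that is, $\kappa=\Gamma\hk$ $\mub$-a.e. Finally, for $D\subseteq\cR$, \eqref{eq:push} and Lemma \ref{lem:maps} give
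\begin{equation}\label{eq:up}
\E[(Z-Z')\one_D(W')]=\E[(\bmu'(\xi)-\bnu'(\zeta))\beta^\zeta(D)]=\int_Y\beta^y(D)\,(\kappa_\#\bmu-\bnu)(\d y)\overset{*}{=}0.
\end{equation}
Hence $\hk\in\Mb$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:cost}]
Integrate $c$ against the law in \eqref{eq:law}, and apply Theorem \ref{thm:parity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twoway}]
Take $\kappa\in\K(\bmu,\bnu)$ and the random variables from the proof of Theorem \ref{thm:parity}(ii). The martingale property gives $\E|Z-Z'|^2=\E|Z|^2-\E|Z'|^2=0$, so $Z=Z'$ a.s. The law of $\zeta$ given $Z=\bz$ is $\kappa_\#\mu_\bz$, and its law given $Z'=\bz$ is $\nu_\bz$. Therefore $\kappa\in\K(\mu_\bz,\nu_\bz)$ for $m$-a.e.~$\bz$, and
\begin{equation}\label{eq:lower}
\C(\kappa)=\int\Big(\int c\,\d(\mu_\bz\otimes\kappa)\Big)m(\d\bz)\ge\int\I_c(\mu_\bz,\nu_\bz)\,m(\d\bz).
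\end{equation}
To attain this bound we use, as Wang and Zhang do, Corollary 5.22 of \citet{V09}: for a continuous cost bounded below on Polish spaces, a measurable family of pairs of marginals admits a measurable family of optimal plans. Let $\pi_\bz$ be such a family for $(\mu_\bz,\nu_\bz)$. The plan $\int\pi_\bz\,m(\d\bz)$ couples $\mub$ with $\nub$ and is concentrated on $\{\bmu'(x)=\bnu'(y)\}$. By \eqref{eq:push}, its kernel is in $\K(\bmu,\bnu)$, and its cost is the right-hand side of \eqref{eq:lower}. The last assertion is the equality case of \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unbalanced}]
Lemma \ref{lem:maps} and \eqref{eq:law} do not use balance. The identity $\kappa_\#\mub=\nub$ is assumed in part (ii), and for $\kappa=\Gamma\hk$ in part (i) it follows from \eqref{eq:law}. Repeat the proof of Theorem \ref{thm:parity} with $\ge$ in place of the starred equalities in \eqref{eq:down} and \eqref{eq:up}.
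\end{proof}

\section{A brief review of related arguments}\label{app:review}

\begin{enumerate}[(i)]
\item The theorem, the parameterizations and the martingale class $\Mb$ are due to \citet{WZ22}. The kernel $\hk$ that our sampling produces is the composite suggested by their commutative diagram. Our contribution is the proof through \eqref{eq:law}--\eqref{eq:up}. It also avoids a delicate step in theirs, where $\nu_{\bz'}(B)$ is identified with $\int_X\kappa^x(B\cap\{\bnu'=\bz'\})\,\mub(\d x)$. This integral equals $\nn(\{\bz'\})\nu_{\bz'}(B)$, so the step has to be read formally.

\item In statistics, a tuple of probability measures is an experiment and a simultaneous transport is a garbling. That garbling acts on likelihood ratios by conditional expectation underlies the theory of \citet{B51,B53}; see also \citet{T91}. Drawing $W'$ from $\beta^\zeta$ is the usual reconstruction of a sample from a sufficient statistic, with sufficiency recognized from the densities as in \citet{HS49}. In transport language it is a gluing of couplings (\citealp[Chapter 1]{V09}). \citet{FGPR23} use reversed kernels systematically in their proof of the Blackwell--Sherman--Stein theorem. That theorem decides whether a garbling exists, while the parity describes all of them.

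\item Existence and duality for simultaneous transport are treated by \citet{G20}, whose existence criterion generalizes Blackwell's. \citet{S24} studies the case of identical targets, and notes there that the transport constraint is a condition on the conditional mean of the densities.
\end{enumerate}

\end{document}
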